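\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Spin-Induced Light Deflection at Einstein Order and Scalar Eigenmodes of Exact Rotating Bumblebee Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Analytical studies of lensing, greybody factors (GFs) and quasinormal modes (QNMs) of rotating bumblebee black holes (RBBHs) have relied on a Kerr-like metric that solves the field equations only to first order in the spin $a$. In that metric, as in Kerr's, the spin affects a ray of impact parameter $b$ only at order $1/b^2$. We compute the weak deflection in an exact RBBH whose metric is regular on the horizon and the axis. The result holds for every orientation of the ray and involves no expansion in $a$ or in the Lorentz-violating parameter $\ell$. The spin turns out to enter at order $1/b$, the order of Einstein's term, by turning the ray out of its initial plane through an angle of order $\ell a^2/(Mb)$. We obtain this angle as a great-circle integral, evaluate it in closed form at arbitrary spin for nearly equatorial rays, and show that it is not a coordinate effect. The metric component responsible for it also adds a potential to the scalar master equation, which corrects the GFs and QNMs at order $a^2$. Finally, we find that the eikonal oscillation frequencies equal those of Kerr through order $a^3$, and we compute their $a^4$ shift exactly in $\ell$.
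\end{abstract}

\maketitle

\section{Introduction}

Local Lorentz invariance underlies general relativity, and several approaches to quantum gravity suggest that it is broken spontaneously. Bumblebee gravity is a simple model of such Lorentz symmetry breaking (LSB), in which a vector field coupled to the Ricci tensor takes a non-zero vacuum value~\cite{KS}. Its static black hole was found by Casana et al.~\cite{Casana}. Ding et al.~\cite{Ding} proposed a rotating extension, which we call the Kerr-like metric. It was later found to be valid only for slow rotation~\cite{DingChen,Maluf}.

Exact rotating solutions follow from the generating method of Poulis and Soares~\cite{PS}, which Ovcharenko~\cite{Ovch} related to the Hamilton--Jacobi equation. Guo and Fan~\cite{GuoFan} showed that the separable solutions with a purely meridional bumblebee field have singular axes, and generically singular horizons. Precession, disk images and shadows have been studied in separable exteriors~\cite{Ou,LiuLiu}. The coupling of scalar modes has been discussed for their metric-affine counterpart~\cite{Araujo}.

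Gravitational lensing, GFs and QNMs are the usual probes of these spacetimes. Our starting point is the work of Mangut, G\"ursel, Kanzi and Sakall{\i}~\cite{Mangut}. They computed the equatorial bending angle and GF bounds in the slowly rotating Kerr-like metric, and the eikonal QNMs in its static limit. Equatorial lensing in the same metric was treated in Refs.~\cite{LiOvgun,Kuang}, and scalar QNMs of slowly rotating models were computed to second order in the spin in Refs.~\cite{Liu,Deng}. Off-equatorial deflections are known for Kerr and for other spacetimes with separable geodesics~\cite{Off}. We know of no analytical result for an inclined ray in an exact RBBH.

In this article we obtain that result, Eqs.~\eqref{mainPhi} and \eqref{mainZ}. It contains a term that equatorial rays do not feel and that the Kerr-like metric lacks. For small $\ell$ and $a$, the ray leaves its initial plane by the angle
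\begin{equation}
Z_{\rm out}\simeq-\frac{4\ell a^2}{3Mb}\,\sigma_2\sigma_3 , \label{intro}
\end{equation}
where $\sigma_2$ and $\sigma_3$ are the components of the unit spin vector along the impact direction and along the normal to the plane. We then follow the same correction of the metric into the GFs and QNMs. The lensing formula is derived with a controlled remainder. For the waves we use the standard slow-rotation and eikonal expansions, at the orders stated.

Section~\ref{sec:bh} sets up the spacetime and extracts its behavior at infinity. Section~\ref{sec:lens} treats the lensing, Section~\ref{sec:gf} the GFs and Section~\ref{sec:qnm} the QNMs. Section~\ref{sec:con} concludes. We set $G=c=1$ and use the signature $(-,+,+,+)$.

\section{Exact RBBH Spacetime}\label{sec:bh}

This section is preparatory. We apply the known generating method to the Kerr metric and collect the properties needed later. The action is
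\begin{equation}
\int d^4x\sqrt{-g}\left[\frac{\mathcal R+\varrho B^\mu B^\nu\mathcal R_{\mu\nu}}{16\pi}-\frac14B_{\mu\nu}B^{\mu\nu}-\mathcal V(B^\mu B_\mu-b_0^2)\right],
\end{equation}
with $B_{\mu\nu}=2\partial_{[\mu}B_{\nu]}$ and $\mathcal V(0)=\mathcal V'(0)=0$. We write
\begin{equation}
\ell=\varrho b_0^2>-1,\qquad N=\sqrt{1+\ell},\qquad \varepsilon=\frac{\ell}{1+\ell}.
\end{equation}
The result of Refs.~\cite{PS,Ovch} is the following. If $\bar g$ is Ricci flat and $\bar g^{\mu\nu}\partial_\mu S\,\partial_\nu S=1$, then
\begin{equation}
g_{\mu\nu}=\bar g_{\mu\nu}+\ell\,\partial_\mu S\,\partial_\nu S,\qquad B_\mu=b_0N\partial_\mu S \label{metric}
\end{equation}
solve all the field equations. One has $g^{\mu\nu}=\bar g^{\mu\nu}-\varepsilon\bar\nabla^\mu S\,\bar\nabla^\nu S$ and $\sqrt{-g}=N\sqrt{-\bar g}$.

Let $\bar g$ be the Kerr metric in Boyer--Lindquist coordinates, with
\begin{equation}
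\Delta=r^2-2Mr+a^2,\qquad \rho^2=r^2+a^2\cos^2\theta,\qquad 0<\chi=a/M<1 .
\end{equation}
Our $a$ is the $\tilde a$ of Ref.~\cite{Mangut}, and the Kerr-like metric is $\bar g+\ell\rho^2dr^2/\Delta$. As in the static solution, we take $B_t=B_\varphi=0$, so that $S=S(r,\theta)$. With $r=M+\sqrt{M^2-a^2}\cosh x$, the condition on $S$ becomes
\begin{equation}
S_x^2+S_\theta^2=\rho^2 , \label{eik}
\end{equation}
where subscripts denote derivatives.

Regularity of the metric fixes $S$. Assume that $S$ is $C^2$ in $(x,\theta)$ up to the horizon $x=0$. The norm of the horizon Killing field is the same as in Kerr, namely $\alpha=\bar\kappa\rho x+O(x^3)$, with $\bar\kappa$ the Kerr surface gravity. Hence (compare Ref.~\cite{Araujo})
\begin{equation}
\kappa^2=\lim_{x\to0}g^{\mu\nu}\partial_\mu\alpha\,\partial_\nu\alpha=\bar\kappa^2\left(1-\varepsilon S_x^2/\rho^2\right)_{x=0}.
\end{equation}
A bifurcate horizon has constant $\kappa$, and smoothness on the axis gives $S_\theta=0$ at the poles. For $\ell\ne0$ these two conditions force $S_\theta=0$ on the whole horizon. Up to a sign and a constant, $S$ is therefore the proper distance from the Kerr horizon. This function is odd in $x$, so the $(t,x)$ part of the metric has the usual Rindler form, with corrections even in $x$. The metric then extends through the horizon with $\kappa=\bar\kappa/N$. We call this solution the regular RBBH.

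The word ``regular'' refers to the metric. Just as in the static solution, $B_\mu$ does not extend smoothly to the horizon, in agreement with the fixed-point theorem of Ref.~\cite{GuoFan}.

The characteristic of Eq.~\eqref{eik} that leaves the horizon at $\theta_0$ obeys
\begin{equation}
\dot x=S_x=\sqrt{r^2+a^2\cos^2\theta_0},\qquad \dot\theta=S_\theta,\qquad \ddot\theta=-a^2\sin\theta\cos\theta,\qquad \dot\theta(0)=0, \label{char}
\end{equation}
where a dot is $d/d\tau$. Its separation constant, $-a^2\cos^2\theta_0$, is negative off the equator, so it is not in the range excluded in Ref.~\cite{GuoFan}. The parameter $\tau=\int_0^x dx/S_x$ is finite at infinity and analytic in $1/r$ there.

We need the characteristics not to cross. This holds if
\begin{equation}
T\equiv a\int_0^\infty\frac{dx}{\sqrt{r^2+a^2}}<\frac\pi2 . \label{range}
\end{equation}
To see this, take $0\le\theta_0<\pi/2$ and put $k=\sin\theta_0$, $\sin\theta=k\cos\psi$. Then $\dot\psi=a\sqrt{1-k^2\cos^2\psi}$ and $\psi(0)=0$. Differentiating the two resulting expressions for $\tau$ with respect to $k$, at fixed $x$, gives
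\begin{equation}
\frac{\partial_k\psi}{\cos\theta}=ak\int_0^\tau\left[\frac{a^2}{r^2+a^2(1-k^2)}-\frac{\cos^2\psi}{1-k^2\cos^2\psi}\right]d\tau .
\end{equation}
The first term in brackets is less than $1/(2-k^2)$, because $r>a$. As long as $\psi\le\pi/2$, both $\cos^2\psi$ and $d\tau/d\psi$ decrease with $\psi$, so the $\tau$-average of $\cos^2\psi$ is at least $1/2$. The function $c/(1-k^2c)$ is increasing and convex, so the second term has average at least $1/(2-k^2)$. Thus $\partial_k\psi\le0$.

At $k=0$ we have $\psi\le T$. Therefore $\psi\le T$ for all $k$, and $\partial_k\sin\theta\ge\cos T>0$. On the equator, $\partial\theta/\partial\theta_0=\cosh a\tau>0$. With reflection symmetry, $\theta_0\mapsto\theta$ is a diffeomorphism at every radius, including $r=\infty$. Conversely, if $T>\pi/2$, characteristics with small $k$ reach the axis with $S_\theta\ne0$, and no regular solution of this class exists. Since
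\begin{equation}
a\int_0^\infty\frac{dx}{r}=\operatorname{artanh}\chi , \label{artanh}
\end{equation}
the range \eqref{range} contains all spins $\chi\le\tanh(\pi/2)\simeq0.917$. We assume Eq.~\eqref{range} from now on.

We now turn to the far region. Integration of $S_r=S_x/\sqrt\Delta=1+M/r+O(r^{-2})$ gives
\begin{equation}
S=r+M\ln r+f(\theta)+\frac1r\,\hat S(1/r,\theta), \label{asym}
\end{equation}
where $f$ and $\hat S$ are smooth on the sphere, and $\hat S$ is smooth up to $1/r=0$. The function $f$ will control the lensing. It is even in $y=\cos\theta$, and it is determined by $f_\theta=\dot\theta|_{r=\infty}=-ak\sin\psi|_{r=\infty}$. We need three of its properties.

First, $f_y>0$ for $0<y<1$. An integration by parts shows that its quadrupole is positive:
\begin{equation}
f_2\equiv\frac52\int_{-1}^1fP_2\,dy=\frac54\int_{-1}^1y(1-y^2)f_y\,dy>0 . \label{f2}
\end{equation}

Second, linearizing Eq.~\eqref{char} about the equator gives $\dot\theta=a\tanh(a\tau)(\theta-\pi/2)$. By Eq.~\eqref{artanh},
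\begin{equation}
f_{\theta\theta}(\pi/2)=\frac{a^2}{M}\qquad\text{exactly in the spin}. \label{exact}
\end{equation}

Third, at $a=0$ one has $\tau=\sqrt\Delta/(Mr)$. Hence, uniformly in the exterior,
\begin{equation}
S_\theta=-\frac{a^2\sqrt\Delta}{Mr}\sin\theta\cos\theta\,[1+O(\chi^2)]. \label{Stheta}
\end{equation}
Because $f_y$ is analytic in $a^2$ and $y$ and is odd in $y$, Eqs.~\eqref{exact} and \eqref{Stheta} combine into
\begin{equation}
f_y=\frac{a^2}{M}\,y\,[1+O(\chi^2y^2)]. \label{fy}
\end{equation}
Equation~\eqref{Stheta} also shows what the Kerr-like metric is missing:
\begin{equation}
ds^2=ds^2_{\text{Kerr-like}}-\frac{2\ell a^2}{M}\sin\theta\cos\theta\,dr\,d\theta+O(a^4). \label{cross}
\end{equation}
In an orthonormal frame the extra term decays as $1/r$, like the Newtonian potential.

\section{Gravitational Lensing of the Exact RBBH via the Rescaled Geodesic Flow}\label{sec:lens}

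Off the equator we have no Carter constant, so the deflection cannot be read from the usual quadratures. We instead rescale the geodesic flow so that it is regular at infinity. This device comes from scattering theory on asymptotically conic spaces, where weighted integrals along geodesics of the sphere at infinity are known to appear~\cite{conic}. The derivation uses only Eq.~\eqref{asym}.

Let $\mathbf n$ be the unit vector with polar angles $(\theta,\varphi)$. Consider a photon of unit energy whose total angular momentum $L=(p_\theta^2+p_\varphi^2/\sin^2\theta)^{1/2}$ equals $b$ at past infinity. Let $\mathbf e_1$ be the initial value of $\mathbf n$, let $\mathbf e_2$ be the direction in which $\mathbf n$ starts to move, and put $\mathbf e_3=\mathbf e_1\times\mathbf e_2$. We describe the ray by a longitude $\Phi$ and a latitude $Z$:
\begin{equation}
\mathbf n=\cos Z\,(\mathbf e_1\cos\Phi+\mathbf e_2\sin\Phi)+\mathbf e_3\sin Z .
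\end{equation}
At future infinity, $\Phi_{\rm out}-\pi$ is the bending within the initial plane and $Z_{\rm out}$ is the bending out of it.

The Hamiltonian $H=\frac12g^{\mu\nu}p_\mu p_\nu$ is given by
\begin{equation}
2\rho^2H=\Delta p_r^2+L^2+a^2\sin^2\theta-2ap_\varphi-\frac{(r^2+a^2-ap_\varphi)^2}{\Delta}-\frac{\varepsilon}{\rho^2}\left(\Delta S_rp_r+S_\theta p_\theta\right)^2 . \label{H}
\end{equation}
Set $h=1/b$, $w=b/r$ and $p_r=NP$, and write the angular momenta as $p_A=b\,\varpi_A$. By Eq.~\eqref{asym},
\begin{equation}
\rho^{-2}(\Delta S_rp_r+S_\theta p_\theta)=(1-Mhw)NP+hw^2\,\nabla f\cdot\varpi+O(h^2w^2),
\end{equation}
where the gradient and the product refer to the unit sphere. Therefore
\begin{equation}
2H=P^2+w^2|\varpi|^2-1-2Mhw(1+P^2)-2\varepsilon Nhw^2P\,\nabla f\cdot\varpi+h^2w^2\mathcal E . \label{Hexp}
\end{equation}
Here $\mathcal E$ is smooth in all variables, including at $h=0$ and $w=0$. It contains all the explicit Kerr spin terms. For example, frame dragging contributes $4Map_\varphi/r^3=O(h^2w^3)$.

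We replace the affine parameter $\lambda$ by $s$, with $ds=b\,d\lambda/r^2$, and denote $d/ds$ by a prime. For $X^A=(\Phi,Z)$, Hamilton's equations read
\begin{equation}
w'=-\frac1N\frac{\partial H}{\partial P},\quad P'=\frac1N\frac{\partial H}{\partial w},\quad X^{A\prime}=\frac1{w^2}\frac{\partial H}{\partial\varpi_A},\quad \varpi_A'=-\frac1{w^2}\frac{\partial H}{\partial X^A}. \label{flow}
\end{equation}
Every term of Eq.~\eqref{Hexp} that involves $X^A$ or $\varpi_A$ carries a factor $w^2$. The system \eqref{flow} is thus smooth at $w=0$. The initial data are $w=\Phi=Z=Z'=0$, $P=-1$ and $|\varpi|=1$. At $h=0$ the solution is
\begin{equation}
w=\sin(s/N),\quad P=-\cos(s/N),\quad \Phi=s,\quad \varpi_\Phi=1,\quad Z=\varpi_Z=0 . \label{zero}
\end{equation}
It returns to $w=0$ at the finite value $s=N\pi$, with $w'\neq0$. By smooth dependence on parameters and the implicit function theorem, $\Phi_{\rm out}$ and $Z_{\rm out}$ are smooth functions of $h$ near $h=0$. A first-order calculation therefore has an $O(h^2)$ error. The error is uniform over the compact set of orientations $(\mathbf e_1,\mathbf e_2,\mathbf e_3)$.

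To first order in $h$, the transverse equations are
\begin{equation}
Z'=\varpi_Z-\varepsilon NhPf_Z,\qquad \varpi_Z'=-Z+\varepsilon NhPf_{\Phi Z},
\end{equation}
with the derivatives of $f$ evaluated on the arc \eqref{zero}. When $\varpi_Z$ is eliminated, the second derivatives of $f$ cancel:
\begin{equation}
Z''+Z=-\varepsilon NhP'f_Z=-\varepsilon h\sin(s/N)\,f_Z . \label{Zeq}
\end{equation}
To the same order, the remaining equations are
\begin{align}
\Phi'&=\varpi_\Phi-\varepsilon NhPf_\Phi, & Nw'&=-P+2MhwP+\varepsilon Nhw^2f_\Phi,\nonumber\\
\varpi_\Phi'&=\varepsilon NhPf_{\Phi\Phi}, & NP'&=w\varpi_\Phi^2-Mh(1+P^2)-2\varepsilon NhwPf_\Phi .
\end{align}
Let $\eta$ be the polar angle of the point $(-P,w\varpi_\Phi)$. It runs exactly from $0$ to $\pi$, and it obeys
\begin{equation}
N\eta'=\varpi_\Phi-Mhw(1+3P^2)-\varepsilon Nh\left(3w^2Pf_\Phi+NwP^2f_{\Phi\Phi}\right)+O(h^2).
\end{equation}
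On the solution \eqref{zero} we have $N(wP^2)'=(3w^2-1)P$. Hence
\begin{equation}
\Phi'-N\eta'=Mhw(1+3P^2)+\ell h\,(wP^2f_\Phi)'+O(h^2). \label{Phieq}
\end{equation}
The total derivative does not contribute, since $w=0$ at both ends, and $\int_0^{N\pi}w(1+3P^2)\,ds=4N$.

Let $\sigma_i=\hat{\mathbf z}\cdot\mathbf e_i$ be the components of the unit spin vector. Along the arc, $y=\sigma_1\cos s+\sigma_2\sin s$ and $f_Z=\sigma_3f_y$. Integrating Eq.~\eqref{Phieq}, and Eq.~\eqref{Zeq} with $Z(0)=Z'(0)=0$, we arrive at our main result:
\begin{align}
\Phi_{\rm out}&=N\left(\pi+\frac{4M}{b}\right)+O(b^{-2}), \label{mainPhi}\\
Z_{\rm out}&=-\frac{\varepsilon\sigma_3}{b}\int_0^{N\pi}\sin\frac sN\,\sin(N\pi-s)\,f_y(\sigma_1\cos s+\sigma_2\sin s)\,ds+O(b^{-2}). \label{mainZ}
\end{align}
These formulas hold for all $\ell>-1$, all spins in the range \eqref{range} and all orientations. The Hamiltonian of the Kerr-like metric has the form \eqref{Hexp} with $f=0$, so that metric gives $Z_{\rm out}=O(b^{-2})$.

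As a check, take $f=\mathbf c\cdot\mathbf n$ with $\mathbf c$ along the axis, which merely displaces the center of the lens by $-\mathbf c$. Equation~\eqref{mainZ} gives $Z_{\rm out}=\mathbf c\cdot\mathbf e_3\sin(N\pi)/(Nb)$. This is the expected tilt of the orbital plane, because the incoming ray has transverse offset $r\Phi\to Nb$.

For the regular RBBH we insert Eq.~\eqref{fy} and use
\begin{align}
\int_0^{N\pi}\sin\frac sN\,\sin(N\pi-s)\cos s\,ds&=N\sin N\pi,\nonumber\\
\int_0^{N\pi}\sin\frac sN\,\sin(N\pi-s)\sin s\,ds&=-\frac{4N^3\cos N\pi}{4N^2-1}, \label{ints}
\end{align}
where the last expression equals $\pi/8$ at $N=1/2$. If $\iota$ is the inclination of the orbital plane, then $\sigma_3=\cos\iota$ and $|y|\le\sin\iota$. We find
\begin{equation}
Z_{\rm out}=\frac{\ell a^2\sigma_3}{NMb}\left[\frac{4(1+\ell)\cos N\pi}{3+4\ell}\,\sigma_2-\sin(N\pi)\,\sigma_1+O(\chi^2\sin^3\iota)\right]+O(b^{-2}). \label{closed}
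\end{equation}
The explicit terms give the $a^2$ coefficient at every inclination. They also give the term linear in $\sin\iota$ \emph{exactly in the spin}. For small $\ell$ they reduce to Eq.~\eqref{intro}.

It remains to show that the effect is present at every spin and does not come from our coordinates. We multiply Eq.~\eqref{mainZ} by $\sigma_2\sigma_3$ and average over orientations, which amounts to averaging over $\hat{\mathbf z}$ at fixed $\mathbf e_i$. The Legendre component $P_j(\hat{\mathbf z}\cdot\mathbf n)$ of $f$ contributes a spherical harmonic of degree $j$ in $\hat{\mathbf z}$, while $\sigma_2\sigma_3$ has degree two. Only the part $3f_2y$ of $f_y$ survives. With $\langle\sigma_2^2\sigma_3^2\rangle=1/15$ and $\langle\sigma_1\sigma_2\sigma_3^2\rangle=0$, Eq.~\eqref{ints} gives the exact sum rule
\begin{equation}
\lim_{b\to\infty}b\,\langle\sigma_2\sigma_3Z_{\rm out}\rangle=\frac{4\ell N\cos N\pi}{5(3+4\ell)}\,f_2 . \label{sum}
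\end{equation}

Now change the asymptotic coordinates by $r\to r+c(\mathbf n)+O(r^{-1})$ and $\mathbf n\to\mathbf n+\mathbf v(\mathbf n)/r+O(r^{-2})$, with $c$ and the tangent field $\mathbf v$ arbitrary. The initial and final directions are unchanged, and $b$ changes by a bounded amount. The initial plane turns about $\mathbf e_1$ by the angle $\mathbf v(\mathbf e_1)\cdot\mathbf e_3/(Nb)$, so $Z_{\rm out}$ changes by $-\sin N\pi$ times this angle. This change is odd under $(\mathbf e_2,\mathbf e_3)\to(-\mathbf e_2,-\mathbf e_3)$, whereas $\sigma_2\sigma_3$ is even. The left side of Eq.~\eqref{sum} is therefore invariant.

By Eq.~\eqref{f2}, the right side is non-zero unless $\ell=0$ or $N=\frac32,\frac52,\dots$. In particular, \emph{for $-1<\ell<5/4$ and $\ell\ne0$, the regular RBBH has a transverse deflection of order $1/b$ at every spin in the range \eqref{range}, and no such change of coordinates removes it.}

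For small $\ell$ and $\chi$, the ratio of $|Z_{\rm out}|$ to Einstein's angle reaches $|\ell|\chi^2/6$, independently of $b$. Frame dragging is of order $aM/b^2$, so for generic orientations the new term is the leading spin effect when $b\gg M/(|\ell|\chi)$. It is even in the spin and has a quadrupolar pattern around the lens. It vanishes for equatorial rays. Indeed, $S_\theta=0$ on the equator, so those rays obey $\Phi_{\rm out}=N\Phi_{\rm out}^{\rm Kerr}$ for every scattered orbit. Equatorial deflections computed in the Kerr-like metric~\cite{LiOvgun,Kuang} therefore carry over to the exact solution.

The derivation has two immediate extensions. For a massive particle of asymptotic speed $v$, we normalize the asymptotic momentum to one. The factor $1+P^2$ in Eq.~\eqref{Hexp} becomes $v^{-2}+P^2$, so $4M$ is replaced by $2M(1+v^{-2})$ in Eq.~\eqref{mainPhi}, while Eq.~\eqref{mainZ} is unchanged. Equation~\eqref{mainZ} also covers the separable solution of Refs.~\cite{PS,Ou}, for which $f=a\sin\theta$, provided the arc \eqref{zero} avoids the singular axis. Near the equator one then replaces $a^2/M$ by $-a$ in the explicit terms of Eq.~\eqref{closed}.

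\section{GFs of the RBBH Spacetime}\label{sec:gf}

The GF of a partial wave is the fraction of its incident flux that the hole absorbs. Since the cross term in Eq.~\eqref{cross} is of order $a^2$, it must be kept in second-order calculations such as those of Refs.~\cite{Mangut,Liu}.

Consider a minimally coupled massless scalar $\Psi\propto e^{-i\omega t+im\varphi}$. Put $K=(r^2+a^2)\omega-am$ and $F=\Delta/r^2$. Equations~\eqref{eik} and \eqref{Stheta} give, up to $O(a^4)$,
\begin{equation}
\rho^2g^{rr}=\frac{\Delta}{N^2},\qquad \rho^2g^{r\theta}=\frac{\varepsilon a^2}{M}F\sin\theta\cos\theta,\qquad \rho^2g^{\theta\theta}=1 .
\end{equation}
The other components are those of Kerr, and $\sqrt{-g}=N\rho^2\sin\theta$. Through order $a^3$, the Klein--Gordon equation is thus
\begin{multline}
\frac1{N^2}\partial_r(\Delta\partial_r\Psi)+\left[\frac{K^2}{\Delta}+2am\omega-a^2\omega^2\sin^2\theta+\nabla^2_{S^2}\right]\Psi\\
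+\frac{\varepsilon a^2}{M}\left[\partial_r\left(F\sin\theta\cos\theta\,\partial_\theta\Psi\right)+\frac{F}{\sin\theta}\partial_\theta\left(\sin^2\theta\cos\theta\,\partial_r\Psi\right)\right]=0 . \label{KG}
\end{multline}

We expand about a single harmonic, $\Psi=R(r)Y_{lm}e^{-i\omega t}+O(a^2)$, at fixed $\omega$. The harmonics $l\pm2$ are excited at order $a^2$. They act back on $R$, and contribute to the flux, only at order $a^4$, as is usual in slow-rotation theory~\cite{Pani}. It is therefore enough to project Eq.~\eqref{KG} on $Y_{lm}$.

The vector field $\sin\theta\cos\theta\,\partial_\theta$ has divergence $2P_2(\cos\theta)$. An integration by parts gives
\begin{equation}
\int Y_{lm}^*\sin\theta\cos\theta\,\partial_\theta Y_{lm}\,d\Omega=-q_{lm},\qquad q_{lm}\equiv\int P_2|Y_{lm}|^2d\Omega=\frac{l(l+1)-3m^2}{(2l-1)(2l+3)} .
\end{equation}
The last bracket in Eq.~\eqref{KG} then projects to
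\begin{equation}
-q_{lm}\partial_r(FR)+q_{lm}F\partial_rR=-\frac{2Mq_{lm}}{r^2}R+O(a^2).
\end{equation}
We obtain the master equation, exact in $\ell$ and valid through order $a^3$:
\begin{equation}
\frac{d}{dr}\left(\Delta\frac{dR}{dr}\right)+(1+\ell)\left[\frac{K^2}{\Delta}-\Lambda\right]R-\frac{2\ell a^2q_{lm}}{r^2}R=0, \label{master}
\end{equation}
where $\Lambda=l(l+1)-2am\omega+\frac23a^2\omega^2(1-q_{lm})$. The Kerr-like metric gives the same equation without the last term.

To find the effect of this term, let $R_{\rm in}$ and $R_{\rm up}$ solve the Kerr-like equation. We normalize them by $R_{\rm in}\sim e^{-iN(\omega-m\Omega_H)r_*}$ at the horizon $r_+$ and $R_{\rm up}\sim e^{iN\omega r_*}/r$ at infinity. Here $dr_*=(r^2+a^2)dr/\Delta$ and $\Omega_H=a/(r_+^2+a^2)$. In terms of the constant Wronskian $W=\Delta(R_{\rm in}\partial_rR_{\rm up}-R_{\rm up}\partial_rR_{\rm in})$, the ratio of the fluxes is
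\begin{equation}
\Gamma^{\text{Kerr-like}}_{lm}=\frac{4N^2\omega(\omega-m\Omega_H)(r_+^2+a^2)}{|W|^2}.
\end{equation}
The new potential does not alter either boundary condition. Green's identity gives the change of the Wronskian as
\begin{equation}
\delta W=-2\ell a^2q_{lm}\,\mathcal I,\qquad \mathcal I=\int_{r_+}^\infty R_{\rm in}R_{\rm up}\,\frac{dr}{r^2}. \label{dW}
\end{equation}
Consequently,
\begin{equation}
\Gamma_{lm}=\Gamma^{\text{Kerr-like}}_{lm}\left[1+4\ell a^2q_{lm}\operatorname{Re}\frac{\mathcal I}{W}\right]+O(a^4). \label{GF}
\end{equation}
The correction is absent for the $s$-wave, since $q_{00}=0$. For $l\ge1$ one has $q_{l0}>0>q_{ll}$, and $\mathcal I/W$ does not depend on $m$ at $a=0$. At leading order the correction therefore moves the polar and equatorial GFs in opposite directions.

\section{QNMs of the RBBH via Trapped Null Geodesics}\label{sec:qnm}

The QNMs are the complex zeros of the Wronskian. Consider a simple zero that, at $a=0$, is not shared by the multipoles $l\pm2$. By Eq.~\eqref{dW}, it differs from its Kerr-like value by
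\begin{equation}
\delta\omega=\frac{2\ell a^2q_{lm}\,\mathcal I}{\partial_\omega W}+O(a^4),
\end{equation}
where $\mathcal I$ is continued analytically in $\omega$. For $l\gg1$ we can be more explicit by using the standard eikonal correspondence with trapped null geodesics~\cite{Cardoso,Yang}.

Write $S_x=\rho\cos\beta$, $S_\theta=\rho\sin\beta$ and $\xi=p_\varphi$. Equation~\eqref{H} gives
\begin{align}
\mathcal H\equiv\rho^2H&=\mathcal H_0-\varepsilon\beta p_xp_\theta-\frac\varepsilon2\beta^2(p_\theta^2-p_x^2)+O(\beta^3), \label{Hm}\\
\mathcal H_0&=\frac12\left[\frac{p_x^2}{N^2}-U(x)+p_\theta^2+\frac{(\xi-a\sin^2\theta)^2}{\sin^2\theta}\right],\qquad U=\frac{(r^2+a^2-a\xi)^2}{\Delta}.
\end{align}
In this section $\tau$ is the parameter of the flow of $\mathcal H$. The separable part $\mathcal H_0$ differs from its Kerr form only by the factor $N^{-2}$. Its trapped orbits are the spherical photon orbits of Kerr, with the Lyapunov exponents divided by $N$.

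Near the equator, $\beta=O(\theta-\pi/2)$. The difference $\mathcal H-\mathcal H_0$ is then cubic in the deviations from a circular photon orbit, and it does not affect the linearized motion. The Kerr formula~\cite{Dolan} for $|m|\to\infty$, at fixed $l-|m|$ and overtone number $n$, becomes
\begin{equation}
\omega\simeq|m|\Omega_c+\left(l-|m|+\tfrac12\right)\gamma_c-i\left(n+\tfrac12\right)\frac{\gamma_c}{\sqrt{1+\ell}} . \label{eq}
\end{equation}
The Kerr quantities in it are
\begin{equation}
r_c=2M\left[1+\cos\left(\tfrac23\arccos(\mp\chi)\right)\right],\quad \Omega_c=\frac{\sqrt M}{r_c^{3/2}\pm a\sqrt M},\quad \gamma_c=\frac{\sqrt3\,(r_c-M)}{2\sqrt{Mr_c}}\,\Omega_c ,
\end{equation}
with the upper signs for prograde modes. No expansion in the spin is involved. The same rescaling of the radial frequency was noted for timelike circular orbits in Ref.~\cite{Ou}.

For inclined orbits, put $b_c=3\sqrt3M$ and $\xi=b_c\cos\iota$, with $0<|\cos\iota|<1$. At $a=0$ the trapped orbit is a hyperbolic periodic orbit of the $(x,\theta)$ system. It persists for small $a$ and depends smoothly on the parameters. Let $I(\xi)=\frac1{2\pi}\oint(p_xdx+p_\theta d\theta)$ be its action, and let $\gamma$ be its Lyapunov exponent with respect to $t$. For $\omega=\omega_R-i\omega_I$, the eikonal conditions are
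\begin{equation}
\omega_R\,I(m/\omega_R)=l-|m|+\tfrac12,\qquad \omega_I=\left(n+\tfrac12\right)\gamma . \label{BS}
\end{equation}

We replace $\beta$ by $\mu\beta$, with $0\le\mu\le1$, and use the identity $dI/d\mu=-\frac1{2\pi}\oint\partial_\mu\mathcal H\,d\tau$. At $\mu=0$ the orbit has $p_x=0$, so $I$ has no term linear in $\beta$. Since $\beta=O(\chi^2)$, the quadratic term can be evaluated on the $a=0$ orbit, with an $O(\chi^5)$ error. On that orbit, $r=3M$, $\cos\theta=\sin\iota\,\sin b_c\tau$ and $U_{xx}=2b_c^2$. Equation~\eqref{Stheta} gives
\begin{equation}
\zeta\equiv\beta p_\theta=\frac{\chi^2b_c\sin^2\iota}{6\sqrt3}\,\sin2b_c\tau .
\end{equation}
The linearized radial equations are $\delta\dot x=p_x/N^2-\mu\varepsilon\zeta$ and $\dot p_x=b_c^2\,\delta x$. Their periodic solution has $p_x=\mu\ell\zeta/(5+4\ell)$. Integrating over $\mu$, we get
\begin{equation}
I-I^{\rm Kerr}=\frac{\varepsilon}{2b_c}\left(1+\frac{\ell}{5+4\ell}\right)\overline{\zeta^2}+O(\chi^5)=\frac{5\ell\,b_c\,\chi^4\sin^4\iota}{432\,(5+4\ell)}+O(\chi^5), \label{dI}
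\end{equation}
where the bar is the average over a period.

The exponent $\gamma$ has no term linear in $\beta$ either. At fixed $(x,p_x)$, the perturbation $\beta p_xp_\theta$ has zero mean over the $\theta$-motion of $\mathcal H_0$, because $\oint\beta\,d\theta=0$. Its Taylor coefficients in the two hyperbolic variables thus contain only non-zero harmonics of that motion. They can be removed by a canonical transformation, since each denominator has a non-zero imaginary part. Hence the Floquet multiplier changes only at order $\beta^2$. The same holds for the period in $t$, which equals $2\pi(I-\xi\,dI/d\xi)$.

At $a=0$ one has $I=b_c-|\xi|$. Equations~\eqref{BS} and \eqref{dI} then give, at leading eikonal order,
\begin{equation}
\frac{\omega_R}{\omega_R^{\rm Kerr}}=1-\frac{5\ell\,\chi^4\sin^4\iota}{432\,(5+4\ell)}+O(\chi^5),\qquad
\frac{\omega_I}{\omega_I^{\rm Kerr}}=\frac{1+O(\chi^4)}{\sqrt{1+\ell}}, \label{incl}
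\end{equation}
with $\cos\iota=m/(l+\frac12)$. The comparison is made at equal metric parameters $M$ and $a$. At small spin, a positive LSB parameter lengthens the life of all these modes. It lowers the oscillation frequency only for the inclined ones, and only at fourth order in the spin.

\section{Conclusions}\label{sec:con}

We have studied lensing, GFs and QNMs in an exact RBBH. Regularity of the horizon and the axis forces the bumblebee field to leave an anisotropy $f(\theta)$ at infinity. This anisotropy bends light out of its initial plane at order $1/b$, one order earlier than any spin effect of the Kerr or Kerr-like metrics. Equations~\eqref{mainPhi} and \eqref{mainZ} give the complete deflection at that order, and the sum rule \eqref{sum} shows that the transverse part is physical. The same correction of the metric leads to the master equation \eqref{master}, the GFs \eqref{GF} and the eikonal frequencies \eqref{eq} and \eqref{incl}.

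Our analysis is restricted to a closed spacelike bumblebee field with $B_t=B_\varphi=0$, and to minimally coupled test fields. It does not address the stability of the coupled gravitational and vector perturbations. If the Solar System bounds on $\ell$~\cite{Casana} apply near black holes, the transverse deflection is far too small to be observed at present. Natural next steps are to include a temporal component of $B_\mu$ and to work out how the transverse deflection deforms Einstein rings and caustics.

\end{document}
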